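\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\refitem}[1]{\par\vspace{1ex}\noindent [#1]\, }

\begin{document}

\begin{center}
{\Large\bf An Explicit Regularisation of $m$-Semi-Positive Currents}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Dinew and Popovici proved that potentials of $m$-semi-positive $(1,\,1)$-currents on a Hermitian manifold are decreasing limits of smooth potentials of the same kind. This holds locally, and also globally on a compact manifold if the class contains an $m$-positive form. Their argument relies on a Monge-Amp\`ere-type equation, its Dirichlet problem and viscosity theory. We give a short proof of both results in which no equation is solved. Up to normalisation, the approximants of $\varphi$ are logarithms of integrals of $e^{k\varphi}$ against a polynomially decaying kernel, and their positivity comes from the Cauchy-Schwarz inequality.}

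\section{Introduction}\label{section:introd}

This note is about smoothing the functions singled out by the next definition, which follows Dinew and Popovici [DP25]. The underlying notion goes back to Dieu [Die06]; see also Verbitsky [Ver10] and Harvey and Lawson [HL13].

\begin{Def}\label{Def:m-pos} Let $(X,\,\omega)$ be a Hermitian manifold of complex dimension $n$ and let $1\leq m\leq n$.

\vspace{1ex}

(i)\, A real $(1,\,1)$-current $T$ is {\bf $m$-semi-positive}, written $T\geq_{m,\,\omega}0$, if $T\wedge\omega^{m-1}$ is strongly semi-positive. It is {\bf $m$-positive}, written $T>_{m,\,\omega}0$, if locally $T-\varepsilon\omega\geq_{m,\,\omega}0$ for some $\varepsilon>0$.

\vspace{1ex}

(ii)\, Given a $C^\infty$ real $(1,\,1)$-form $\chi$, the class $P_m(X,\omega,\chi)$ consists of the upper semi-continuous $L^1_{loc}$ functions $\varphi:X\to\R\cup\{-\infty\}$ such that $\chi+\ddb\varphi\geq_{m,\,\omega}0$ and
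\begin{equation}\label{eqn:esslimsup}
\varphi(x)=\operatorname*{ess\,lim\,sup}_{y\to x}\varphi(y),\qquad x\in X.
\end{equation}
The elements of $P_m(X,\omega,0)$ are called {\bf $m$-psh}, and {\bf strictly $m$-psh} if $\ddb\varphi>_{m,\,\omega}0$.
\end{Def}

Condition (\ref{eqn:esslimsup}) is the usual choice of representative for a subharmonic function. It can always be achieved by a change on a null set, so it places no restriction on the current. It is left implicit in [DP25], and pointwise approximation is impossible without it (see Remark \ref{Rem:representative}).

\vspace{1ex}

We give a new proof of the two regularisation theorems of [DP25]. The vanishing theorems and $L^2$-estimates of that paper are independent of them and will not be discussed. The global statement, proved in $\S$\ref{subsection:global}, is the following (cf. [DP25, Theorems 1.6 and 3.5]).

\begin{The}\label{The:global} Let $(X,\,\omega)$ be a compact Hermitian manifold and let $\chi>_{m,\,\omega}0$ be a $C^\infty$ real $(1,\,1)$-form. For every $\varphi\in P_m(X,\omega,\chi)$, there are $C^\infty$ functions $\varphi_j:X\to\R$ such that:

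\vspace{1ex}

(i)\, $\chi+\ddb\varphi_j>_{m,\,\omega}0$ on $X$ for all $j\geq 1$;

\vspace{1ex}

(ii)\, $\varphi_j(x)$ decreases to $\varphi(x)$ for all $x\in X$.
\end{The}

The hypothesis $d\chi=0$ made in [DP25] is not needed. For $m=1$, this is the theorem of B\l{}ocki and Ko\l{}odziej [BK07], which also follows from Demailly's work [Dem92].

\vspace{1ex}

The local statement, proved in $\S$\ref{subsection:local}, is the following (cf. [DP25, Theorems 1.7 and 3.9]).

\begin{The}\label{The:local} Let $(X,\,\omega)$ be a Hermitian manifold that has a $C^\infty$ strictly $m$-psh exhaustion function, for instance a coordinate ball in an arbitrary Hermitian manifold. Then every $m$-psh function on $X$ is the pointwise limit of a decreasing sequence of $C^\infty$ strictly $m$-psh functions on $X$.
\end{The}

Theorem 3.9 of [DP25] is the case of a sufficiently small coordinate ball. Its summary in the introduction of [DP25] refers to an arbitrary neighbourhood of a point, but some restriction is necessary: a compact manifold has no smooth strictly $m$-psh function, and Forn\ae ss [For83] gave a counterexample in $\C^2$ for $m=1$. For $m=1$, Theorem \ref{The:local} is due to Forn\ae ss and Narasimhan [FN80].

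\vspace{1ex}

When $m\geq 2$, convolution in a chart does not preserve $m$-semi-positivity, because translations do not preserve $\omega$. For {\it continuous} strictly $m$-psh functions on K\"ahler manifolds, this was overcome in [Ver10] by heat kernel smoothing and Richberg-type gluing. For merely semi-continuous functions, the methods we know of solve a nonlinear problem. Following Berman [Ber19] and Lu and Nguyen [LN15], the proof in [DP25] uses smooth solutions of a Monge-Amp\`ere-type equation. These come from [ChX25] in the compact case, and from a priori estimates up to the boundary in the local case. In related settings, Harvey, Lawson and Pli\'s [HLP16] first solve an obstacle problem in the viscosity sense and then apply a Richberg-type theorem.

Here the approximants are given by a formula. Embed $X$ smoothly in some $\R^N$. If $X$ is compact and $\varphi\leq 0$, the sequence in Theorem \ref{The:global} is a subsequence of
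$$\psi_k(x)=\frac{1}{k+A}\,\log\bigg(Akr+A\int_X\frac{r^2\,e^{k\varphi(y)}}{(r^2+|x-y|^2)^{n+1}}\,dV(y)\bigg),\qquad r=e^{-k^2},$$
where $A$ is a large constant (see Proposition \ref{Prop:key} for the precise statement). The point is that the logarithm of such an integral loses only a bounded amount of positivity, whatever $k$ and $r$ are (Lemma \ref{Lem:CS}). Dividing by $k+A$ rather than by $k$ leaves enough of $\chi$ to absorb this loss. Apart from Whitney's embedding theorem, the only non-elementary input is linear: a function whose Laplacian is a measure has a locally integrable gradient.

\vspace{1ex}

Several of the ingredients are borrowed. The formula is a smooth version, of Hopf-Cole type, of a sup-convolution with a logarithmic penalty. Sup-convolutions on Hermitian manifolds appear in [ChX25], and Chu and Liu [CL26] have used a logarithmic one to prove gradient estimates for complex Hessian equations. Lemma \ref{Lem:CS} combines the standard fact that the second derivative of the logarithm of an integral contains a variance with a smooth analogue of the doubling of variables [CIL92]. Lemma \ref{Lem:Friedrichs} is Friedrichs' commutator lemma in the $L^1$ form found in [DL89]. The exhaustion argument in $\S$\ref{subsection:local} is adapted from [HLP16, $\S3$]. All of these steps are proved below, and no result of [DP25] is used.

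\section{$m$-semi-positivity and partial traces}\label{section:traces}

Fix $(X,\,\omega)$, a $C^\infty$ real $(1,\,1)$-form $\chi$ and open sets $\Omega'\Subset\Omega\Subset X$. If $X$ is compact, one may take $\Omega'=\Omega=X$. Put $dV=\omega^n/n!$ and $\Delta_\omega=\Lambda_\omega\ddb$. The constants $C,C_1,C_2,c,r_0$ below are positive and depend only on these data and on the coverings, frames, cut-offs and embedding we are about to choose. The value of $C$ may change from line to line.

\subsection{Partial traces}\label{subsection:traces}

Cover $\overline{\Omega'}$ by finitely many open sets $V\Subset U$, where each $U$ is relatively compact in a holomorphic chart contained in $\Omega$. On each chart, choose a $C^\infty$ unitary frame of $T^{1,\,0}X$ and a real function $\theta\in C^\infty_c(U)$ equal to $1$ on $V$.

Let $(e_1,\dots,e_n)$ be the image of the chosen frame under any {\it constant} unitary matrix, and write $Z_j=\theta e_j=\sum_p Z_j^p\,\partial/\partial z_p$. For a real $(1,\,1)$-current $\alpha=i\sum\alpha_{p\bar q}\,dz_p\wedge d\bar z_q$ and a real function $w$, set
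$$\tau(\alpha):=\sum_{j=1}^m\sum_{p,q}\alpha_{p\bar q}\,Z_j^p\,\overline{Z_j^q},\qquad\qquad Lw:=\tau(\ddb w),$$
both extended by zero outside $U$. We call $\tau$ a {\bf partial trace}. If $\alpha$ is smooth and $x\in V$, then, as the unitary matrix varies, $\tau(\alpha)(x)$ runs through the traces of $\alpha$ on all the complex $m$-planes at $x$. The following linear algebra is well known (cf. [HL13]).

\begin{Lem}\label{Lem:traces} (i)\, If $T\geq_{m,\,\omega}0$, then $\tau(T)\geq 0$ for every partial trace $\tau$.

(ii)\, A $C^\infty$ real $(1,\,1)$-form is $m$-positive if and only if its trace on every complex $m$-plane at every point is positive.
\end{Lem}

\begin{proof} Let $(\zeta_j)$ be a unitary coframe, so that $\omega=\sum i\zeta_j\wedge\bar\zeta_j$. If $T=i\sum T_{j\bar l}\,\zeta_j\wedge\bar\zeta_l$, then
$$T\wedge\omega^{m-1}\wedge\bigwedge_{l>m}i\zeta_l\wedge\bar\zeta_l=(m-1)!\,\Big(\sum_{j\leq m}T_{j\bar j}\Big)\,dV.$$
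This gives (i) and, with $T=\alpha-\varepsilon\omega$, the ``only if'' part of (ii). Conversely, if the traces of $\alpha$ are positive, so are those of $\alpha-\varepsilon\omega$, locally and for small $\varepsilon$. At a given point, diagonalise $\alpha-\varepsilon\omega=\sum\lambda_j\,i\zeta_j\wedge\bar\zeta_j$. Then
$$(\alpha-\varepsilon\omega)\wedge\omega^{m-1}=(m-1)!\sum_{|J|=m}\Big(\sum_{j\in J}\lambda_j\Big)\bigwedge_{j\in J}i\zeta_j\wedge\bar\zeta_j$$
has positive coefficients, hence is strongly semi-positive.
\end{proof}

We will use two properties of $L$. First, for smooth $w$ and smooth convex $G$,
\begin{equation}\label{eqn:chain}
L\,G(w)=G'(w)\,Lw+G''(w)\sum_{j\leq m}|Z_jw|^2\geq G'(w)\,Lw.
\end{equation}
Second, write $Z_j=\xi_j+i\xi_{m+j}$ for $j\leq m$, with real vector fields $\xi_1,\dots,\xi_{2m}$. The operators $L$ and $\sum\xi_j^2$ are real, have the same principal part and kill constants. Hence
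\begin{equation}\label{eqn:squares}
L=\xi_1^2+\dots+\xi_{2m}^2+\xi_0
\end{equation}
for a real vector field $\xi_0$. All the $\xi_j$ are compactly supported in $U$. Since the unitary group is compact, their $C^2$-norms are bounded independently of $\tau$.

\subsection{A consequence of the Cauchy-Schwarz inequality}\label{subsection:CS}

Fix a $C^\infty$ embedding $X\subset\R^N$ and let $|x-y|$ be the Euclidean distance in $\R^N$. On compact subsets of a chart it is comparable to the coordinate distance. In particular, smooth functions on $X$ are Lipschitz on $\overline\Omega$ for this distance, with constants controlled by their $C^1$-norms near $\overline\Omega$. For $r>0$, put
$$P_r(x,y):=\frac{r^2}{(r^2+|x-y|^2)^{n+1}},\qquad x,y\in X.$$
For $x\in\overline\Omega$, the set $\{y\in\Omega\,\mid\,|x-y|<s\}$ has volume at most $Cs^{2n}$. Summing over the ball of radius $r$ and the dyadic shells around it, we get
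\begin{equation}\label{eqn:moments}
\int_\Omega P_r(x,y)\,dV(y)\leq C,\qquad\int_\Omega|x-y|\,P_r(x,y)\,dV(y)\leq Cr,\qquad x\in\overline\Omega.
\end{equation}

The next lemma is the heart of the proof.

\begin{Lem}\label{Lem:CS} Let $\tau$ be a partial trace attached to $U$. Let $u:\Omega\to\R\cup\{-\infty\}$ be measurable, bounded above, and $C^\infty$ on $U$. Then the positive $C^\infty$ function $I(x):=\int_\Omega e^{u(y)}P_r(x,y)\,dV(y)$ satisfies
$$L\log I(x)\geq\frac{1}{I(x)}\int_U(Lu)(y)\,e^{u(y)}P_r(x,y)\,dV(y)-C,\qquad x\in\Omega,$$
with $C$ independent of $u$, $r$ and $\tau$.
\end{Lem}

\begin{proof} Put $F(x,y):=e^{u(y)}P_r(x,y)$ and write $\langle g\rangle:=I^{-1}\int_\Omega gF\,dV(y)$ for the mean of a function $g(x,y)$. Let $\xi$ be one of the fields in (\ref{eqn:squares}), and let $\tilde\xi:=\xi_x+\xi_y$ be the vector field on $X\times X$ that applies $\xi$ to both variables. Set
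$$h(x,y):=(\xi u)(y)+\tilde\xi\log P_r(x,y)+(\dv\xi)(y).$$
Since $\xi$ is compactly supported in $U$, the function $h$ is smooth, and the divergence theorem gives $\int_\Omega\big(\xi_y(gF)+gF\dv\xi\big)\,dV(y)=0$ for every smooth $g$. Therefore
$$\xi\int_\Omega gF\,dV(y)=\int_\Omega(\tilde\xi g+gh)\,F\,dV(y).$$
Taking $g=1$ and then $g=h$, we find
$$\xi\log I=\langle h\rangle,\qquad\qquad\xi^2\log I=\langle\tilde\xi h\rangle+\langle h^2\rangle-\langle h\rangle^2\geq\langle\tilde\xi h\rangle,$$
by the Cauchy-Schwarz inequality. We use the first formula for $\xi_0$ and the second for $\xi_1,\dots,\xi_{2m}$. The terms containing $u$ add up to $\langle Lu\rangle$, and those containing a divergence are bounded. So it remains to bound $\tilde\xi\log P_r$ and $\tilde\xi^2\log P_r$ on $\Omega\times\Omega$, uniformly in $r$.

Let $a,b:X\to\R^N$ be the maps obtained by applying $\xi$ and $\xi^2$ to the embedding, and let $D:=|x-y|^2$. Then
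$$\tilde\xi D=2(x-y)\cdot(a(x)-a(y)),\qquad\tilde\xi^2D=2|a(x)-a(y)|^2+2(x-y)\cdot(b(x)-b(y)).$$
As $a$ and $b$ are uniformly Lipschitz, $|\tilde\xi D|+|\tilde\xi^2D|\leq CD$. Thus
$$\tilde\xi\log(r^2+D)=\frac{\tilde\xi D}{r^2+D}\qquad\mbox{and}\qquad\tilde\xi^2\log(r^2+D)=\frac{\tilde\xi^2D}{r^2+D}-\bigg(\frac{\tilde\xi D}{r^2+D}\bigg)^2$$
are bounded independently of $r$, as required.
\end{proof}

\subsection{Two linear estimates}\label{subsection:linear}

Let $\varphi\in P_m(X,\omega,\chi)$ satisfy $\varphi\leq 0$ on $\Omega$, and put
$$I_{k,\,r}(x):=\int_\Omega e^{k\varphi(y)}P_r(x,y)\,dV(y).$$
We need two standard facts from linear theory, whose short proofs are included in the Appendix ($\S$\ref{section:Appendix}). The first says that ordinary convolution loses positivity by an amount that is small in $L^1$.

\begin{Lem}\label{Lem:Friedrichs} Let $\tau$ be a partial trace attached to $U$, and let $\varphi_\varepsilon\leq 0$ be the standard mollifications of $\varphi$ on $U$. There are functions $h_\varepsilon\geq 0$, tending to $0$ in $L^1(U)$ as $\varepsilon\to 0$, such that $L\varphi_\varepsilon\geq-\tau(\chi)-h_\varepsilon$ on $U$.
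\end{Lem}

The second is a sub-mean value inequality.

\begin{Lem}\label{Lem:mean} For all $k\geq 1$ and $0<r\leq r_0$, we have $e^{k\varphi}\leq C_1\,(I_{k,\,r}+kr)$ everywhere on $\Omega'$.
\end{Lem}

\section{Regularisation of $m$-semi-positive $(1,1)$-currents}\label{section:regularisation}

Both theorems follow from the next statement, in which $X$ need not be compact.

\begin{Prop}\label{Prop:key} Suppose that $\chi>_{m,\,\omega}0$. There is a constant $A>0$ such that, for every $\varphi\in P_m(X,\omega,\chi)$ with $\varphi\leq 0$ on $\Omega$, the $C^\infty$ functions
$$\psi_k:=\frac{1}{k+A}\,\log\big(A\,(I_{k,\,r}+kr)\big),\qquad r=e^{-k^2},$$
have the following properties:

\vspace{1ex}

(a)\, $\chi+\ddb\psi_k>_{m,\,\omega}0$ on $\Omega'$ for all $k\geq 1$;

\vspace{1ex}

(b)\, $\psi_k>\varphi$ on $\Omega'$ for all large $k$;

\vspace{1ex}

(c)\, if $E\subset\Omega'$ is compact and $f:E\to\R$ is continuous with $f>\varphi$, then $\psi_k<f$ on $E$ for all large $k$.
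\end{Prop}

\subsection{Global regularisation}\label{subsection:global}

We first deduce the global theorem, and then prove the proposition.

\begin{proof}[Proof of Theorem \ref{The:global}] Take $\Omega'=\Omega=X$ and subtract a constant so that $\varphi\leq 0$. By upper semi-continuity, there are continuous functions $f_j>\varphi$ decreasing to $\varphi$. Put $\varphi_0:=f_1$. By (b) and (c), we can choose inductively $\varphi_j:=\psi_{k_j}$ such that $\varphi<\varphi_j<\min(f_j,\,\varphi_{j-1})$. This gives (ii), while (i) is (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:key}] Write $I:=I_{k,\,r}$.

\vspace{1ex}

(a)\, Fix $k$ and a partial trace $\tau$. Apply Lemma \ref{Lem:CS} to the function $u$ equal to $k\varphi_\varepsilon$ on $U$ and to $k\varphi$ on $\Omega\setminus U$, use Lemma \ref{Lem:Friedrichs}, and let $\varepsilon\to 0$. Since $e^u\to e^{k\varphi}$ in $L^1(\Omega)$, the corresponding integrals converge to $I$ together with their derivatives. Since $e^uP_r\leq r^{-2n}$, the contribution of $h_\varepsilon$ tends to $0$. We obtain, for $x\in\Omega$,
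\begin{align*}
I(x)\,L\log I(x)&\geq-k\int_\Omega\tau(\chi)(y)\,e^{k\varphi(y)}P_r(x,y)\,dV(y)-C\,I(x)\\
&\geq-\big(k\,\tau(\chi)(x)+C\big)\,I(x)-Ckr.
\end{align*}
The second line uses $\tau(\chi)(y)\leq\tau(\chi)(x)+C|x-y|$, the bound $e^{k\varphi}\leq 1$ and (\ref{eqn:moments}).

Now apply (\ref{eqn:chain}) to $w=\log I$ and the convex function $G(t)=\log(e^t+kr)$. Since $\tau(\chi)\geq 0$, we get
$$L\log(I+kr)\geq\frac{I\,L\log I}{I+kr}\geq-k\,\tau(\chi)-C_2.$$
By Lemma \ref{Lem:traces} and compactness, $\tau(\chi)\geq c$ on $V$, with $c>0$ independent of $\tau$. Choose $A>\max(C_1,\,C_2/c)$. Then
$$(k+A)\,\tau(\chi+\ddb\psi_k)\geq A\,\tau(\chi)-C_2>0\qquad\mbox{on }V.$$
The sets $V$ cover $\Omega'$ and $\tau$ is arbitrary, so (a) follows from (ii) of Lemma \ref{Lem:traces}.

\vspace{1ex}

(b)\, As soon as $e^{-k^2}\leq r_0$, Lemma \ref{Lem:mean} and $A>C_1$ give $\psi_k>\frac{k}{k+A}\,\varphi\geq\varphi$ on $\Omega'$.

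\vspace{1ex}

(c)\, Since $\varphi$ is upper semi-continuous and $E$ is compact, there is $\delta>0$ such that $\varphi(y)\leq f(x)-\delta$ whenever $x\in E$, $y\in\Omega$ and $|x-y|\leq\delta$. Splitting the integral at $|x-y|=\delta$ and using (\ref{eqn:moments}), we get
$$I+kr\leq C\,e^{k(f-\delta)}+(C/\delta+k)\,e^{-k^2}\leq(C+1)\,e^{k(f-\delta)}\qquad\mbox{on }E$$
for all large $k$. Hence $\psi_k\leq f-\delta+O(1/k)$ uniformly on $E$.
\end{proof}

\subsection{Local regularisation}\label{subsection:local}

Proposition \ref{Prop:key} already provides approximants on relatively compact subsets. To get functions defined on all of $X$, we take their regularised maxima with an exhaustion function. Note that $(R^2-|z|^2)^{-1}$ is a strictly psh exhaustion of the ball $\{|z|<R\}$, so it is strictly $m$-psh for every $\omega$.

\begin{proof}[Proof of Theorem \ref{The:local}] Let $u$ be $m$-psh and let $f_j>u$ be continuous functions decreasing to $u$. Let $\rho$ be a $C^\infty$ strictly $m$-psh exhaustion. After composing $\rho$ with a sufficiently fast increasing convex function, we may assume that $\rho-f_1$ is an exhaustion too. Then the sets
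$$E_j:=\{\rho-j\leq f_1+2\},\qquad j\geq 1,$$
are compact and increase to $X$. Put $E_0:=\emptyset$.

Apply Proposition \ref{Prop:key} with $\Omega'\supset E_j$, $\chi=\ddb\rho$ and $\varphi=u-\rho-\sup_\Omega(u-\rho)$. It yields, by induction on $j$, functions $w_j$ that are $C^\infty$ and strictly $m$-psh near $E_j$ and satisfy
$$u<w_j<f_j\quad\mbox{on }E_j,\qquad\qquad w_j<w_{j-1}\quad\mbox{on }E_{j-1}.$$

Let $M(s,t):=\frac12\,(s+t+\mu(s-t))$, where $\mu$ is smooth, convex and equal to $|\cdot|$ outside $(-1,\,1)$. Then $\max\leq M\leq\max+1$, and $M(s,t)=\max(s,t)$ if $|s-t|\geq 1$. Moreover, $M$ is convex, and its partial derivatives are non-negative and add up to $1$. By (ii) of Lemma \ref{Lem:traces}, it therefore takes pairs of smooth strictly $m$-psh functions to smooth strictly $m$-psh functions. Define
$$u_j:=M(w_j,\,\rho-j)\quad\mbox{on }E_j,\qquad\qquad u_j:=\rho-j\quad\mbox{on }X\setminus E_j.$$
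On $\partial E_j$ we have $\rho-j>w_j+2$, so the two formulae agree near $\partial E_j$. Thus $u_j$ is $C^\infty$ and strictly $m$-psh on $X$, and $u_j>u$.

On $E_j$, we have $u_{j+1}\leq u_j$ because $M$ is monotone. On $E_{j+1}\setminus E_j$, we have $w_{j+1}<f_1<\rho-j-2$. So $u_{j+1}=\rho-j-1<u_j$ there, as well as outside $E_{j+1}$. Finally, for fixed $x$ and large $j$,
$$u(x)<u_j(x)\leq M(f_j(x),\,\rho(x)-j).$$
The right-hand side tends to $u(x)$, whether $u(x)$ is finite or not.
\end{proof}

\begin{Rem}\label{Rem:representative} {\rm Condition (\ref{eqn:esslimsup}) is necessary in both theorems. Suppose that $\varphi\in L^1_{loc}$ is a decreasing limit of smooth elements of $P_m(X,\omega,\chi)$, and let $\varphi^\star\leq\varphi$ be the right-hand side of (\ref{eqn:esslimsup}). After subtracting a constant, Lemma \ref{Lem:mean} applies to the approximants, and it passes to $\varphi$ by monotone convergence. Letting $r\to 0$ and using (\ref{eqn:moments}) gives $e^{k\varphi}\leq Ce^{k\varphi^\star}$ on $\Omega'$. Letting $k\to\infty$ gives $\varphi=\varphi^\star$. For example, the characteristic function of a point is upper semi-continuous and defines the zero distribution, but it is not such a limit.}
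\end{Rem}

\section{Appendix}\label{section:Appendix}

We prove the two lemmas of $\S$\ref{subsection:linear}. Fix a $C^\infty$ non-increasing function $\Theta$ on $[0,\,\infty)$ that vanishes on $[1,\,\infty)$. For $t\in\R^{2n}$, put $\sigma(t):=\Theta(|t|^2)$ and $\eta(t):=-2\,\Theta'(|t|^2)$, normalised so that $\int\eta=1$. Both functions are non-negative. Write $\eta_s(t):=s^{-2n}\eta(t/s)$, and likewise $\sigma_s$. The symbols $\partial_p$ denote derivatives in real coordinates.

\begin{proof}[Proof of Lemma \ref{Lem:Friedrichs}] We use linear elliptic regularity in the following form (see [Tay81, Chapter XI]): if $Q$ is a second-order elliptic operator with $C^\infty$ coefficients, $1<\nu<\infty$, and $w$ is a distribution with $Qw\in W^{-1,\,\nu}_{loc}$, then $w\in W^{1,\,\nu}_{loc}$. Since $(\chi+\ddb\varphi)\wedge\omega^{n-1}\geq 0$, the distribution $\Delta_\omega\varphi$ is a measure. By the Sobolev embedding, it lies in $W^{-1,\,\nu}_{loc}$ for $1<\nu<2n/(2n-1)$. Hence $\partial_q\varphi\in L^1_{loc}$ for all $q$.

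In the chart, $L=\sum a_{pq}\,\partial_p\partial_q$ with $a_{pq}\in C^\infty_c(U)$. For $a\in C^\infty_c(U)$ and $g\in L^1(U)$, the commutator $R_\varepsilon g:=a\,\partial_p(g\star\eta_\varepsilon)-(a\,\partial_pg)\star\eta_\varepsilon$ is given, for small $\varepsilon$, by
$$R_\varepsilon g(x)=\int g(y)\,\Big[(a(x)-a(y))\,(\partial_p\eta_\varepsilon)(x-y)+(\partial_pa)(y)\,\eta_\varepsilon(x-y)\Big]\,dy.$$
The bracket is $O(\varepsilon^{-2n})$ and vanishes unless $y$ is within distance $\varepsilon$ of $x$. So the operators $R_\varepsilon$ are uniformly bounded on $L^1(U)$. Since $R_\varepsilon g\to 0$ in $L^1(U)$ for $g\in C^\infty_c(U)$, the same holds for all $g\in L^1(U)$ by density.

Take $a=a_{pq}$, $g=\partial_q\varphi$ and $\varphi_\varepsilon=\varphi\star\eta_\varepsilon$, and sum over $p,q$. As $\tau(\chi)\star\eta_\varepsilon\to\tau(\chi)$ uniformly, we see that
$$h_\varepsilon:=\big|L\varphi_\varepsilon+\tau(\chi)-(L\varphi+\tau(\chi))\star\eta_\varepsilon\big|\longrightarrow 0\qquad\mbox{in }L^1(U).$$
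This proves the lemma, because $L\varphi+\tau(\chi)\geq 0$ by (i) of Lemma \ref{Lem:traces}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:mean}] Let $v:=e^{k\varphi}$, so $0\leq v\leq 1$ on $\Omega$. By (\ref{eqn:chain}) and Lemma \ref{Lem:Friedrichs}, we have $Le^{k\varphi_\varepsilon}\geq-k\,(C+h_\varepsilon)$ on $U$. In the limit, $Lv\geq-Ck$ as distributions. Summing over all choices of $m$ vectors from the fixed frame, we get
$$\Delta_\omega v\geq-Ck\qquad\mbox{on each }V.$$

Let $x\in\Omega'$ be a Lebesgue point of $v$. Choose a set $V$ containing a ball of fixed radius about $x$. A real affine change of its coordinates gives coordinates $t$ centred at $x$ in which
$$\Delta_\omega=\Delta+\sum b_{pq}\,\partial_p\partial_q,\qquad b_{pq}(0)=0,$$
where $\Delta$ is the Euclidean Laplacian. By compactness, these changes and their inverses are bounded uniformly in $x$. So, for some $r_0\leq 1$ independent of $x$, the ball $\{|t|\leq r_0\}$ lies in $V$ and the $b_{pq}$ are uniformly bounded in $C^2$ on it. In particular, $\int|\partial_p\partial_q(b_{pq}\sigma_s)|\,dt\leq C/s$ for $s\leq r_0$.

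From $\nabla\sigma=-t\,\eta$ we get $\partial\eta_s/\partial s=s\,\Delta\sigma_s$. Therefore, for $0<s\leq r_0$,
$$\frac{d}{ds}\int v\,\eta_s\,dt=s\,\langle\Delta_\omega v,\,\sigma_s\rangle-s\sum_{p,q}\int v\,\partial_p\partial_q(b_{pq}\sigma_s)\,dt\geq-Cks-C\geq-Ck.$$
Integrating over $0<s\leq r$ gives $v(x)\leq\int v\,\eta_r\,dt+Ckr$. On the support of $\eta_r$, we have $\eta_r\leq Cr^{-2n}\leq C\,P_r(x,\cdot)$. Hence $v\leq C_1\,(I_{k,\,r}+kr)$ almost everywhere on $\Omega'$. The right-hand side is continuous, so (\ref{eqn:esslimsup}) extends the inequality to every point of $\Omega'$.
\end{proof}

\vspace{3ex}

\noindent {\bf References.}

\refitem{Ber19} R. Berman --- {\it From Monge-Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit} --- Math. Z. {\bf 291} (2019), 365--394.

\refitem{BK07} Z. B\l{}ocki, S. Ko\l{}odziej --- {\it On regularization of plurisubharmonic functions on manifolds} --- Proc. Amer. Math. Soc. {\bf 135} (2007), 2089--2093.

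\refitem{ChX25} J. Cheng, Y. Xu --- {\it Viscosity solution to complex Hessian equations on compact Hermitian manifolds} --- J. Funct. Anal. {\bf 289} (2025), art. 110936.

\refitem{CIL92} M. G. Crandall, H. Ishii, P.-L. Lions --- {\it User's guide to viscosity solutions of second order partial differential equations} --- Bull. Amer. Math. Soc. {\bf 27} (1992), 1--67.

\refitem{CL26} J. Chu, Y. Liu --- {\it Alternative proof of the gradient estimate for complex Hessian equations} --- arXiv:2609.33091.

\refitem{Dem92} J.-P. Demailly --- {\it Regularization of closed positive currents and intersection theory} --- J. Alg. Geom. {\bf 1} (1992), 361--409.

\refitem{Die06} N. Q. Dieu --- {\it $q$-Plurisubharmonicity and $q$-pseudoconvexity in $\C^n$} --- Publ. Mat. {\bf 50} (2006), 349--369.

\refitem{DL89} R. J. DiPerna, P.-L. Lions --- {\it Ordinary differential equations, transport theory and Sobolev spaces} --- Invent. Math. {\bf 98} (1989), 511--547.

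\refitem{DP25} S. Dinew, D. Popovici --- {\it $m$-Positivity and Regularisation} --- arXiv:2510.25639.

\refitem{FN80} J. E. Forn\ae ss, R. Narasimhan --- {\it The Levi problem on complex spaces with singularities} --- Math. Ann. {\bf 248} (1980), 47--72.

\refitem{For83} J. E. Forn\ae ss --- {\it Plurisubharmonic functions on smooth domains} --- Math. Scand. {\bf 53} (1983), 33--38.

\refitem{HL13} F. R. Harvey, H. B. Lawson --- {\it $p$-Convexity, $p$-plurisubharmonicity and the Levi problem} --- Indiana Univ. Math. J. {\bf 62} (2013), 149--169.

\refitem{HLP16} F. R. Harvey, H. B. Lawson, Sz. Pli\'s --- {\it Smooth approximation of plurisubharmonic functions on almost complex manifolds} --- Math. Ann. {\bf 366} (2016), 929--940.

\refitem{LN15} H. C. Lu, V. D. Nguyen --- {\it Degenerate complex Hessian equations on compact K\"ahler manifolds} --- Indiana Univ. Math. J. {\bf 64} (2015), 1721--1745.

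\refitem{Tay81} M. E. Taylor --- {\it Pseudodifferential Operators} --- Princeton University Press, 1981.

\refitem{Ver10} M. Verbitsky --- {\it Plurisubharmonic functions in calibrated geometry and $q$-convexity} --- Math. Z. {\bf 264} (2010), 939--957.

\end{document}
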